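\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EX}{\mathcal{E}_X}
\newcommand{\Et}{\mathcal{E}_\theta}
\newcommand{\EZ}{\mathcal{E}_a^Z}
\newcommand{\Ft}{\mathcal{F}_\theta}
\newcommand{\Bes}{B^\theta_{2,2}(X)}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\esssup}{ess\,sup}
\setlist[enumerate]{label=(\arabic*)}
\numberwithin{equation}{section}

\title{Regularity for the Fractional Cheeger-Laplacian\\ by Way of the Heat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

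\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a complete doubling metric measure space with a $2$-Poincar\'e inequality. Eriksson-Bique, Giovannardi, Korte, Shanmugalingam and Speight proved that solutions of $(-\Delta_X)^\theta u=0$ in a domain $\Omega\subset X$ are locally H\"older continuous and, if non-negative on $X$, satisfy a Harnack inequality. We give a short proof. It rests on one observation: $u$ is the time-zero slice of a solution of the ordinary heat equation in $\Omega\times\R$ whose values at negative times are averages of its values at positive times. The argument uses no weighted product space, no trace theorem and no non-local iteration. We also give short proofs of the accompanying results on existence, uniqueness, energy minimizing extensions and maximum principles.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $(X,d,\mu)$ is a complete metric space with a doubling measure that supports a $2$-Poincar\'e inequality. A choice of Cheeger differential structure~\cite{Ch} gives a Laplacian $\Delta_X$. For $0<\theta<1$ the spectral theorem then gives the non-local operator $(-\Delta_X)^\theta$ and its energy
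\[
\Et(f,f)=\int_X\big((-\Delta_X)^{\theta/2}f\big)^2\,d\mu .
\]
The Dirichlet problem for this operator was studied by Eriksson-Bique, Giovannardi, Korte, Shanmugalingam and Speight~\cite{EGKSS}. Our purpose is to give a simpler proof of their regularity theorem, which is Theorem~\ref{thm:regularity} below. We also prove its two companions, and keep the numbering of~\cite{EGKSS}. The first of them provides the solutions.

\begin{thm}\label{thm:existence}
Let $\Omega\subset X$ be a bounded domain whose complement has positive measure, and let $f\in\Bes\cap L^2(X)$. Among the functions in $\Bes$ that equal $f$ almost everywhere outside $\Omega$, exactly one minimizes $\Et$. This function $u$ is characterized among them by the condition that $\Et(u,h)=0$ for all $h\in\Bes$ vanishing almost everywhere outside $\Omega$.
\end{thm}

We call $u$ the \emph{minimizer with data $f$}. In particular it is a \emph{weak solution} in $\Omega$, by which we mean that $u\in\Bes\cap L^2(X)$ and
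\begin{equation}\label{eq:weak}
\Et(u,h)=0\quad\text{for all $h\in\Bes\cap L^2(X)$ with compact support in $\Omega$.}
\end{equation}
In~\cite[Theorem~1.1]{EGKSS}, condition~\eqref{eq:weak} is stated to be equivalent to minimality. Remark~\ref{rem:slit} determines exactly when this is so; it can fail for a slit domain. The distinction does not affect the main theorem, which we prove for all weak solutions.

\begin{thm}\label{thm:regularity}
Let $\Omega\subset X$ be open and let $u$ be a weak solution in $\Omega$. Then $u$ has a representative that is locally H\"older continuous in $\Omega$. If $u\ge0$ on $X$, then
\[
\sup_Bu\le C\inf_Bu\qquad\text{for every ball $B$ with $2B\subset\Omega$.}
\]
The H\"older exponent depends only on the structural constants of $X$, and $C$ depends only on these and on $\theta$.
\end{thm}

The earlier proofs that we know of take one of two routes. The first is the extension method of Caffarelli and Silvestre~\cite{CS}, in the semigroup form due to Stinga and Torrea~\cite{ST}. It is used in~\cite{EGKSS} and by Baudoin, Lang and Sire~\cite{BLS,BLS2}, and these are the works closest to ours. One lifts $u$ to the space
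\[
Z=X\times\R,\qquad d\mu_a=|y|^a\,d\mu\,dy,\qquad a=1-2\theta .
\]
One must then develop Sobolev calculus on $Z$, check that local regularity theory applies there, identify the boundary values and the weighted normal derivative of the lift, and reflect it across $X\times\{0\}$. The second route works with the non-local form itself, through estimates for jump processes or through iteration with tail terms. See~\cite{CK,CKW}, and~\cite{Sch} for a recent H\"older estimate on doubling spaces.

We use the heat equation on $X$ instead. With $P_t=e^{t\Delta_X}$, set
\begin{equation}\label{eq:v}
v(t)=\begin{cases}P_tu,&t\ge0,\\[4pt]
\displaystyle\int_0^\infty P_{s|t|}u\,d\nu(s),&t<0,\end{cases}
\qquad
d\nu(s)=\frac{1}{\Gamma(\theta)\Gamma(1-\theta)}\,\frac{ds}{s^\theta(1+s)} .
\end{equation}
By Euler's beta integral, $\nu$ is a probability measure on $(0,\infty)$. One gamma integral shows that, for $t<0$,
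\[
(\partial_t-\Delta_X)v=\frac{|t|^{\theta-1}}{\Gamma(\theta)}\,(-\Delta_X)^\theta u .
\]
So $v$ solves the heat equation in all of $\Omega\times\R$, and $u=v(0)$ is locally H\"older continuous. The parabolic Harnack inequality bounds earlier values of $v$ by later ones. Formula~\eqref{eq:v} bounds an average of later values by an earlier one. The two together give the Harnack inequality for $u$.

The only regularity theory that we quote is Sturm's theorem on the heat equation in $X$ (Theorem~\ref{thm:sturm}). It concerns the local operator alone, and it is already an input to~\cite{EGKSS}, where it supplies the Gaussian bounds. No result of~\cite{EGKSS,BLS,BLS2} is used.

We have not found~\eqref{eq:v} in the literature, but its ingredients are classical. Building an extension by averaging the heat semigroup is the idea of~\cite{ST}. The measure $\nu$ is the Dynkin--Lamperti law of the overshoot of a $\theta$-stable subordinator above level $1$, see~\cite[Chapter~III]{Be}. We were led to it by stopping the subordinator when it passes the exit time of the diffusion, a device familiar from the work of Song and Vondra\v cek~\cite{SV}. The proofs use no probability.

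The last theorem contains the maximum principles and the link with the space $Z$. The class $D^{1,2}(Z)$, its energy $\EZ$ and the trace $T$ are recalled in Section~\ref{sec:Z}.

\begin{thm}\label{thm:extension}
Let $\Omega$ and $f$ be as in Theorem~\ref{thm:existence}, and let $u$ be the minimizer with data $f$, taken to be continuous in $\Omega$.
\begin{enumerate}
\item Among all $U\in D^{1,2}(Z)$ with $TU=f$ almost everywhere outside $\Omega$, exactly one, up to null sets, minimizes $\EZ$. Its trace is $u$. Thus $f$ is itself a minimizer of $\Et$ if and only if it is the trace of this function.
\item We have $\sup_\Omega u\le\esssup_{X\setminus\Omega}u$.
\item If $u(x_0)=\esssup_Xu$ for some $x_0\in\Omega$, then $u$ is constant almost everywhere in $X$.
\end{enumerate}
\end{thm}

The function in~(1) is the variational solution of the Dirichlet problem for Cheeger harmonic functions in $U_\Omega=Z\setminus((X\setminus\Omega)\times\{0\})$, as in~\cite[Section~5]{EGKSS}. Section~\ref{sec:Z} is needed only for this item.

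\section{Background and Notation}

\subsection{Newton-Sobolev Spaces and the Cheeger Laplacian}

We refer to~\cite{HKST} for upper gradients and the Newton-Sobolev space $N^{1,2}(X)$. Our hypotheses make $X$ proper and quasiconvex. They also give the $(2,2)$-Poincar\'e inequality and the density of compactly supported Lipschitz functions in $N^{1,2}(X)$.

We fix a Cheeger differential $D_X$ and a measurable inner product on it~\cite{Ch}. The operator $D_X$ is linear, and $|D_Xf|$ is comparable almost everywhere to the minimal weak upper gradient of $f$. For Lipschitz $f$ it is also comparable almost everywhere to the pointwise Lipschitz constant $\Lip f$. A constant is \emph{structural} if it depends only on these comparison constants and on the doubling and Poincar\'e constants. The form
\[
\EX(f,h)=\int_X\langle D_Xf,D_Xh\rangle\,d\mu,\qquad f,h\in N^{1,2}(X),
\]
is a strongly local regular Dirichlet form, and $\Delta_X$ is its generator. Its intrinsic metric $\rho$ is biLipschitz equivalent to $d$, so that it satisfies the hypotheses of Sturm's theory; see~\cite{KST}. We write $B(x,r)$ for $d$-balls, $B_\rho(x,r)$ for $\rho$-balls, and $(\cdot,\cdot)$ for the inner product of $L^2(X)$.

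\subsection{The Heat Equation}

\begin{defn}
Let $G\subset X$ be open and let $I$ be an open interval. A function $v\in L^2_{loc}(I;N^{1,2}(X))$ is \emph{caloric} in $G\times I$ if, for every $\varphi\in N^{1,2}(X)$ with compact support in $G$,
\[
\frac{d}{dt}(v(t),\varphi)+\EX(v(t),\varphi)=0
\]
in the sense of distributions on $I$. The sum of such a function and a constant is also called caloric. We write $v(x,t)$ for $v(t)(x)$.
\end{defn}

If $\eta$ is Lipschitz with compact support in $G$, the equation shows that $\partial_t(\eta v)=-\EX(v,\eta\,\cdot\,)$ belongs to $L^2_{loc}(I;N^{1,2}(X)^*)$. Hence caloric functions are local solutions in the sense of Sturm, and the following results of~\cite{St1,St2,St3} apply to them. See also~\cite{LSC}, where local boundedness of solutions is treated in detail.

\begin{thm}[Sturm]\label{thm:sturm}
The following hold with a structural constant $C$.
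\begin{enumerate}
\item The operator $P_t$ has a symmetric kernel $p_t$ with $\int_Xp_t(x,z)\,d\mu(z)=1$ and
\[
\frac{e^{-Cd(x,z)^2/t}}{C\mu(B(x,\sqrt t))}\le p_t(x,z)\le\frac{Ce^{-d(x,z)^2/(Ct)}}{\mu(B(x,\sqrt t))} .
\]
\item A caloric function in $G\times I$ has a representative that is locally H\"older continuous there, with a structural exponent.
\item If $v$ is non-negative and caloric in $B_\rho(x,2R)\times(\tau-4R^2,\tau)$, then this representative satisfies
\[
\sup_{B_\rho(x,R)\times(\tau-3R^2,\tau-2R^2)}v\le C\inf_{B_\rho(x,R)\times(\tau-R^2,\tau)}v .
\]
\end{enumerate}
\end{thm}

The usual chaining restates~(3) in terms of the metric $d$.

\begin{cor}\label{cor:chain}
Let $v\ge0$ be caloric in $G\times(s-r^2,\infty)$, and let $r^2\le t-s\le2r^2$. Suppose that either
\[
\text{\rm(a) $z=x$ and $B(x,r)\subset G$,}\qquad\text{or}\qquad\text{\rm(b) $G=X$ and $d(x,z)\le2r$.}
\]
Then $v(x,s)\le C_0\,v(z,t)$, with a structural constant $C_0$.
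\end{cor}

\begin{proof}
Choose $L\ge1$ so that $X$ is $L$-quasiconvex and $L^{-1}d\le\rho\le Ld$. Fix an integer $N>8L^4$ and define $R$ by $2NR^2=t-s$, so that $r/\sqrt{2N}\le R\le r/\sqrt N$. In case~(a) put $x_i=x$, and note that $B_\rho(x,2R)\subset B(x,r)$. In case~(b) choose $x=x_0,\dots,x_N=z$ with $\rho(x_i,x_{i+1})\le2L^2r/N<R$. Let $s_i=s+2iR^2$. Theorem~\ref{thm:sturm}(3) with $\tau=s_i+\frac52R^2$ gives $v(x_i,s_i)\le Cv(x_{i+1},s_{i+1})$. Take $C_0=C^N$.
\end{proof}

\subsection{Spectral Theory and Besov Classes}

Let $A=-\Delta_X=\int_{[0,\infty)}\lambda\,dE_\lambda$. Then $N^{1,2}(X)$ is the domain of $A^{1/2}$. It is contained in the domain $\Ft$ of $A^{\theta/2}$, and
\[
\EX(f,h)=\int\lambda\,dE_\lambda(f,h),\qquad\Et(f,h)=\int\lambda^\theta\,dE_\lambda(f,h)
\]
on the respective domains. The Besov class $\Bes$ consists of the $f\in L^1_{loc}(X)$ with
\[
\|f\|_{\Bes}^2=\iint_{x\ne z}\frac{|f(x)-f(z)|^2}{d(x,z)^{2\theta}\mu(B(x,d(x,z)))}\,d\mu(x)\,d\mu(z)<\infty .
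\]
The next fact is a well-known consequence of Bochner's subordination formula; compare~\cite{Gr,EGKSS}.

\begin{lemma}\label{lem:besov}
We have $\Ft=\Bes\cap L^2(X)$. For $f$ in this space,
\begin{equation}\label{eq:jump}
\Et(f,f)=\iint_{x\ne z}|f(x)-f(z)|^2J(x,z)\,d\mu(x)\,d\mu(z)\simeq\|f\|_{\Bes}^2,
\end{equation}
where $J(x,z)=\frac{\theta}{2\Gamma(1-\theta)}\int_0^\infty p_t(x,z)\,t^{-1-\theta}\,dt$.
\end{lemma}

\begin{proof}
For $f\in L^2(X)$ we have
\[
\int(1-e^{-t\lambda})\,dE_\lambda(f,f)=\frac12\iint|f(x)-f(z)|^2p_t(x,z)\,d\mu(x)\,d\mu(z),
\]
since both sides equal $(f-P_tf,f)$. Integration against $\frac{\theta}{\Gamma(1-\theta)}t^{-1-\theta}\,dt$ turns $1-e^{-t\lambda}$ into $\lambda^\theta$. This gives the equality in~\eqref{eq:jump}, with both sides infinite when $f\notin\Ft$.

To estimate $J$, let $r=d(x,z)$ and substitute $t=r^2s$. By doubling, $\mu(B(x,r))\le C(1+s^{-Q})\mu(B(x,r\sqrt s))$ for some $Q>0$. The Gaussian upper bound now gives
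\[
r^{2\theta}\mu(B(x,r))\,J(x,z)\le C\int_0^\infty(1+s^{-Q})\,e^{-1/(Cs)}s^{-1-\theta}\,ds<\infty .
\]
The Gaussian lower bound for $\frac12\le s\le1$ shows that the left side is also bounded below by a positive constant.
\end{proof}

\section{Caloric Extension to \texorpdfstring{$\Omega\times\R$}{Omega x R}}

This section contains the new step. It uses only the spectral theorem.

\begin{prop}\label{prop:caloric}
Let $u\in\Ft$ and define $v$ by~\eqref{eq:v}. Then $v$ belongs to $C(\R;L^2(X))$ and to $L^2_{loc}(\R;N^{1,2}(X))$. For every $\varphi\in N^{1,2}(X)$,
\begin{equation}\label{eq:heat}
\frac{d}{dt}(v(t),\varphi)+\EX(v(t),\varphi)=\chi_{\{t<0\}}\,\frac{|t|^{\theta-1}}{\Gamma(\theta)}\,\Et(u,\varphi)
\end{equation}
in the sense of distributions on $\R$. In particular $v$ is caloric in $X\times(0,\infty)$, and if $u$ is a weak solution in $\Omega$, then $v$ is caloric in $\Omega\times\R$.
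\end{prop}

\begin{proof}
We have $v(t)=m(tA)u$, where
\[
m(\tau)=e^{-\tau}\quad(\tau\ge0),\qquad m(\tau)=\int_0^\infty e^{s\tau}\,d\nu(s)\quad(\tau<0).
\]
The function $m$ is continuous and $0<m\le1$, so $v\in C(\R;L^2(X))$. For $\tau>0$ we have $m'+m=0$. For $\tau<0$ the factor $1+s$ in $\nu$ cancels, and
\begin{equation}\label{eq:ode}
m'(\tau)+m(\tau)=\frac{1}{\Gamma(\theta)\Gamma(1-\theta)}\int_0^\infty e^{-s|\tau|}s^{-\theta}\,ds=\frac{|\tau|^{\theta-1}}{\Gamma(\theta)} .
\end{equation}
Both terms on the left of~\eqref{eq:ode} are positive, so each is bounded by the right side. Hence, for $b>0$ and $\lambda\ge0$,
\[
\int_{-b}^b\lambda\,m(t\lambda)^2\,dt\le\int_{-b\lambda}^{b\lambda}m(\tau)\,d\tau\le1+\frac{(b\lambda)^\theta}{\Gamma(1+\theta)} .
\]
Integrating against $dE_\lambda(u,u)$ shows that $v\in L^2_{loc}(\R;N^{1,2}(X))$.

For $t$ in a compact subset of $\R\setminus\{0\}$ and $\lambda>0$, both $\lambda m(t\lambda)$ and $\lambda|m'(t\lambda)|$ are at most $C(1+\lambda^\theta)$. This is integrable against $|dE_\lambda(u,\varphi)|$, because $u,\varphi\in\Ft$. We may therefore differentiate under the integral sign, and for $t\ne0$ we obtain
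\[
\frac{d}{dt}(v(t),\varphi)+\EX(v(t),\varphi)=\int_{(0,\infty)}\lambda\,(m'+m)(t\lambda)\,dE_\lambda(u,\varphi).
\]
By~\eqref{eq:ode}, this is~\eqref{eq:heat} for $t\ne0$. Finally, $(v(t),\varphi)$ is continuous at $t=0$, and the other two terms of~\eqref{eq:heat} are locally integrable on $\R$. So~\eqref{eq:heat} holds in the sense of distributions across $t=0$ as well.
\end{proof}

\section{Traces and Energy in \texorpdfstring{$Z$}{Z}}\label{sec:Z}

This section serves only Theorem~\ref{thm:extension}(1). The reader interested in regularity may go directly to Section~\ref{sec:proofs}.

Give $Z$ the metric $(d(x,x')^2+|y-y'|^2)^{1/2}$ and the measure $\mu_a$. The class $D^{1,2}(Z)$ consists of the locally integrable functions that have an upper gradient in $L^2(Z)$. Writing $U_y=U(\cdot,y)$, we set
\begin{align}
\EZ(U,U)&=\int_\R\int_X\big(|D_XU_y|^2+|\partial_yU|^2\big)\,d\mu\,|y|^a\,dy,\label{eq:EZ}\\
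TU(x)&=\lim_{r\to0^+}\frac{1}{\mu_a(B^+(x,r))}\int_{B^+(x,r)}U\,d\mu_a,\notag
\end{align}
where $B^+(x,r)$ is the part of the ball of radius $r$ about $(x,0)$ on which $y>0$.

\begin{lemma}\label{lem:trace}
Let $U\in D^{1,2}(Z)$. For almost every $x$, the function $U(x,\cdot)$ is locally absolutely continuous and $TU(x)=U_0(x)$. Moreover $\partial_yU\in L^2(Z)$, $U_0\in L^2_{loc}(X)$, and $\|U_y-U_0\|_{L^2(X)}\le C_U|y|^\theta$.
\end{lemma}

\begin{proof}
Let $g\in L^2(Z)$ be an upper gradient of $U$, and define $F\in L^2(X)$ by $F(x)=(\int_\R g(x,y)^2|y|^a\,dy)^{1/2}$. Where $F(x)<\infty$, the upper gradient inequality on vertical segments and the Cauchy--Schwarz inequality show that $U(x,\cdot)$ is locally absolutely continuous, that $|\partial_yU|\le g$ almost everywhere, and that
\[
|U_y(x)-U_0(x)|\le C|y|^\theta F(x).
\]
For almost every $y$, the function $U_y\in L^1_{loc}(X)$ has the upper gradient $g(\cdot,y)\in L^2(X)$, so it lies in $L^2_{loc}(X)$ by the $(2,2)$-Poincar\'e inequality. Hence $U_0\in L^2_{loc}(X)$. The set $B^+(x,r)$ is contained in $B(x,r)\times(0,r)$ and has comparable measure. So the mean of $|U-U_0(x)|$ over it is at most
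\[
\frac{C}{\mu(B(x,r))}\int_{B(x,r)}\big(|U_0-U_0(x)|+r^\theta F\big)\,d\mu .
\]
This tends to $0$ at every common Lebesgue point of $U_0$ and $F$.
\end{proof}

The next proof is the Fourier transform argument of~\cite{CS}, with the spectral theorem in place of the Fourier transform.

\begin{prop}\label{prop:energy}
There is $\kappa=\kappa(\theta)>0$ such that every $U\in D^{1,2}(Z)$ with $TU\in L^2(X)$ satisfies $TU\in\Ft$ and
\begin{equation}\label{eq:energy}
\EZ(U,U)\ge\kappa\,\Et(TU,TU).
\end{equation}
Each $f\in\Ft$ is the trace of exactly one $\Pi f\in D^{1,2}(Z)$, up to null sets, for which equality holds.
\end{prop}

\begin{proof}
Let $W$ be the Hilbert space of locally absolutely continuous $\psi\colon\R\to\R$ with $\|\psi\|_W^2=\int_\R(\psi'^2+\psi^2)|y|^a\,dy<\infty$. Since $|a|<1$, evaluation at $0$ is bounded on $W$, and $C_c^1(\R)$ is dense in $W$. Let $\phi$ be the unique element of least norm with $\phi(0)=1$, and put $\kappa=\|\phi\|_W^2$. Truncation shows that $0\le\phi\le1$. By scaling, for $\lambda\ge0$ and locally absolutely continuous $\psi$,
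\begin{equation}\label{eq:scalar}
\int_\R(\psi'^2+\lambda\psi^2)|y|^a\,dy\ge\kappa\lambda^\theta\psi(0)^2,
\end{equation}
with equality exactly when $\psi(y)=\psi(0)\phi(\sqrt\lambda\,y)$.

Choose a unitary map $h\mapsto\widehat h$ from $L^2(X)$ onto a $\sigma$-finite space $L^2(\Sigma,\sigma)$ that turns $A$ into multiplication by a function $\lambda(\xi)\ge0$. Let $U$ be as in the statement. By Lemma~\ref{lem:trace}, $U_y=TU+\int_0^y\partial_sU\,ds$ in $L^2(X)$. We may therefore take $\widehat U_y(\xi)$ to be locally absolutely continuous in $y$ for almost every $\xi$. Also $U_y\in N^{1,2}(X)$ for almost every $y$, so
\[
\EZ(U,U)=\int_\Sigma\int_\R\big(|\partial_y\widehat U_y(\xi)|^2+\lambda(\xi)|\widehat U_y(\xi)|^2\big)|y|^a\,dy\,d\sigma(\xi).
\]
Now~\eqref{eq:scalar} gives~\eqref{eq:energy}, with equality exactly when $U_y=\phi(y\sqrt A)\,TU$.

It remains to show that, for $f\in\Ft$, the function $U_y=\phi(y\sqrt A)f$ has a representative in $D^{1,2}(Z)$ with trace $f$. Consider
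\[
U^k_y=\chi_{\{0\}}(A)f+\sum_{j=1}^{k^2}\phi\big(y\sqrt{j/k}\big)\,\chi_{[j/k,(j+1)/k)}(A)f .
\]
By dominated convergence $U^k\to U$ in $L^2_{loc}(Z)$. Since $j/k\le\lambda\le2j/k$ on the $j$-th interval, the integral~\eqref{eq:EZ} for $U^k$ is at most $2\kappa\,\Et(f,f)$. The first term of $U^k$ is a constant, by the Poincar\'e inequality. Each other term is the product of an element of $W$ and an element of $N^{1,2}(X)$. Approximate these factors by $C^1_c$ functions and by compactly supported Lipschitz functions, respectively. This gives Lipschitz functions $V^k\to U$ in $L^2_{loc}(Z)$ with $\EZ(V^k,V^k)$ bounded.

As $\partial_yV^k$ is continuous,
\[
\Lip V^k(x,y)\le\Lip(V^k_y)(x)+|\partial_yV^k(x,y)| .
\]
So the upper gradients $\Lip V^k$ are bounded in $L^2(Z)$. By the lemmas of Mazur and Fuglede, an $L^2_{loc}$ limit of functions whose upper gradients are bounded in $L^2$ has a representative with an upper gradient in $L^2$; see~\cite[Section~7.3]{HKST}. Call this representative $\Pi f$. Since $U_y\to f$ in $L^2(X)$ as $y\to0$, Lemma~\ref{lem:trace} gives $T\Pi f=f$.
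\end{proof}

\section{Proof of the Main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Let $\V$ be the space of $h\in\Bes$ that vanish almost everywhere outside $\Omega$. Fix a bounded set $K\subset X\setminus\Omega$ of positive measure. The denominator in the Besov seminorm is bounded on $\Omega\times K$, so
\[
\mu(K)\int_\Omega h^2\,d\mu\le C\|h\|_{\Bes}^2\qquad\text{for }h\in\V .
\]
By Lemma~\ref{lem:besov}, $\V$ is therefore a closed subspace of $\Ft$, and it is a Hilbert space under $\Et$. The Riesz representation theorem gives exactly one $u\in f+\V$ with $\Et(u,h)=0$ for all $h\in\V$. For such $h$ we have $\Et(u+h,u+h)=\Et(u,u)+\Et(h,h)$, so $u$ is the unique minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}]
By Lemma~\ref{lem:besov}, $u\in\Ft$. By Proposition~\ref{prop:caloric} and Theorem~\ref{thm:sturm}(2), the function $v$ of~\eqref{eq:v} has a locally H\"older continuous representative on $(\Omega\times\R)\cup(X\times(0,\infty))$. Since $v\in C(\R;L^2(X))$, its slice at \emph{every} time $t$ agrees with $v(t)$ almost everywhere in $\Omega$. The slice at $t=0$ is the required representative of $u$.

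Now let $u\ge0$, so that $v\ge0$. Let $B$ be a ball of radius $r$ with $2B\subset\Omega$. By~\eqref{eq:v},
\begin{equation}\label{eq:back}
v(z,-r^2)\ge\int_2^3v(z,sr^2)\,d\nu(s)
\end{equation}
for almost every $z\in\Omega$, and hence, by continuity, for every $z\in\Omega$. Let $x,z\in B$. Then $B(x,r)$ and $B(z,r)$ lie in $\Omega$, and $d(x,z)\le2r$. Applying in turn Corollary~\ref{cor:chain}(a), Corollary~\ref{cor:chain}(b), inequality~\eqref{eq:back} and Corollary~\ref{cor:chain}(a), we get
\begin{equation}\label{eq:loop}
\begin{split}
u(x)=v(x,0)&\le C_0\,v(x,r^2)\le C_0^2\min_{2\le s\le3}v(z,sr^2)\\
&\le\frac{C_0^2}{\nu([2,3])}\,v(z,-r^2)\le\frac{C_0^3}{\nu([2,3])}\,u(z).
\end{split}
\end{equation}
This is the Harnack inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
(1) Let $U\in D^{1,2}(Z)$ with $TU=f$ almost everywhere outside $\Omega$. As $\Omega$ is bounded, Lemma~\ref{lem:trace} gives $TU\in L^2(X)$. By Proposition~\ref{prop:energy} and Theorem~\ref{thm:existence},
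\[
\EZ(U,U)\ge\kappa\,\Et(TU,TU)\ge\kappa\,\Et(u,u)=\EZ(\Pi u,\Pi u).
\]
Equality holds throughout exactly when $TU=u$ and $U=\Pi u$.

(2) We may assume that $M=\esssup_{X\setminus\Omega}u$ is finite. Then $h=(u-M)_+$ lies in $\V$, and
\[
(u(x)-u(z))(h(x)-h(z))\ge(h(x)-h(z))^2 .
\]
The polarized form of~\eqref{eq:jump} gives $0=\Et(u,h)\ge\Et(h,h)$, so $h=0$.

(3) Let $w=u(x_0)-u\ge0$. Since $P_t1=1$ and $\nu$ has mass one, formula~\eqref{eq:v} applied to $w$ yields $u(x_0)-v$. This function is non-negative, and it is caloric wherever $v$ is. So~\eqref{eq:loop} holds for $w$ on any ball $B=B(x_0,r)$ with $2B\subset\Omega$. Taking $z=x_0$, we find that $P_{r^2}w=0$ almost everywhere in $B$. The heat kernel is strictly positive, so $w=0$ almost everywhere in $X$.
\end{proof}

\begin{remark}\label{rem:slit}
Let $\V_0$ be the closure in $\V$ of the functions with compact support in $\Omega$. The proof of Theorem~\ref{thm:existence} applies equally to $\V_0$. So if the exterior condition is read as $u-f\in\V_0$, there is again a unique minimizer, and minimality is equivalent to~\eqref{eq:weak}.

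With the almost everywhere condition of~\cite[Definition~2.7]{EGKSS}, the equivalence holds if and only if $\V_0=\V$. Indeed, a non-zero $w\in\V$ that is $\Et$-orthogonal to $\V_0$ is a weak solution with zero data, while the minimizer with zero data is $0$.

The two spaces can differ. Let $X=\R^2$ and $\theta>\frac12$, and let $\Omega$ be the unit disc with the segment $S=[-\frac12,\frac12]\times\{0\}$ removed. The trace on $S$ is continuous on $\Ft=H^\theta(\R^2)$, so it vanishes on $\V_0$. But $S$ is a null set, so $\V$ contains smooth functions that equal $1$ on $S$.

The same example explains why Theorem~\ref{thm:extension}(1) is stated for minimizers. The difference of the two sides of~\eqref{eq:energy} is a non-negative quadratic form that vanishes at $\Pi w$. Hence $\EZ(\Pi w,H)=\kappa\,\Et(w,TH)=0$ for every $H\in D^{1,2}(Z)$ with compact support in $U_\Omega$. Thus $\Pi w$ is a non-zero Cheeger harmonic function in $U_\Omega$ whose trace vanishes almost everywhere outside $\Omega$.
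\end{remark}

\begin{thebibliography}{99}

\bibitem{BLS} F.~Baudoin, Q.~Lang, Y.~Sire, \emph{Powers of generators on Dirichlet spaces and applications to Harnack principles}, arXiv:2010.01036.

\bibitem{BLS2} F.~Baudoin, Q.~Lang, Y.~Sire, \emph{Extension method in Dirichlet spaces with sub-Gaussian estimates and applications to regularity of jump processes on fractals}, arXiv:2403.18984.

\bibitem{Be} J.~Bertoin, \emph{L\'evy Processes}, Cambridge Tracts in Mathematics 121, Cambridge University Press, 1996.

\bibitem{CS} L.~Caffarelli, L.~Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.

\bibitem{Ch} J.~Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. \textbf{9} (1999), 428--517.

\bibitem{CK} Z.-Q.~Chen, T.~Kumagai, \emph{Heat kernel estimates for stable-like processes on $d$-sets}, Stochastic Process. Appl. \textbf{108} (2003), 27--62.

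\bibitem{CKW} Z.-Q.~Chen, T.~Kumagai, J.~Wang, \emph{Elliptic Harnack inequalities for symmetric non-local Dirichlet forms}, J. Math. Pures Appl. \textbf{125} (2019), 1--42.

\bibitem{EGKSS} S.~Eriksson-Bique, G.~Giovannardi, R.~Korte, N.~Shanmugalingam, G.~Speight, \emph{Regularity of solutions to the fractional Cheeger-Laplacian on domains in metric spaces of bounded geometry}, arXiv:2012.09450. References are to the version of December 2020.

\bibitem{Gr} A.~Grigor'yan, \emph{Heat kernels and function theory on metric measure spaces}, Contemp. Math. \textbf{338} (2003), 143--172.

\bibitem{HKST} J.~Heinonen, P.~Koskela, N.~Shanmugalingam, J.~T.~Tyson, \emph{Sobolev Spaces on Metric Measure Spaces: An Approach Based on Upper Gradients}, Cambridge University Press, 2015.

\bibitem{KST} P.~Koskela, N.~Shanmugalingam, J.~T.~Tyson, \emph{Dirichlet forms, Poincar\'e inequalities, and the Sobolev spaces of Korevaar and Schoen}, Potential Anal. \textbf{21} (2004), 241--262.

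\bibitem{LSC} J.~Lierl, L.~Saloff-Coste, \emph{Parabolic Harnack inequality for time-dependent non-symmetric Dirichlet forms}, arXiv:1205.6493.

\bibitem{Sch} L.~Schleef, \emph{H\"older regularity for nonlocal equations governed by measures and non-standard growth}, arXiv:2608.28336.

\bibitem{SV} R.~Song, Z.~Vondra\v cek, \emph{On the relationship between subordinate killed and killed subordinate processes}, Electron. Commun. Probab. \textbf{13} (2008), 325--336.

\bibitem{ST} P.~R.~Stinga, J.~L.~Torrea, \emph{Extension problem and Harnack's inequality for some fractional operators}, Comm. Partial Differential Equations \textbf{35} (2010), 2092--2122.

\bibitem{St1} K.-T.~Sturm, \emph{Analysis on local Dirichlet spaces I. Recurrence, conservativeness and $L^p$-Liouville properties}, J. Reine Angew. Math. \textbf{456} (1994), 173--196.

\bibitem{St2} K.-T.~Sturm, \emph{Analysis on local Dirichlet spaces II. Upper Gaussian estimates for the fundamental solutions of parabolic equations}, Osaka J. Math. \textbf{32} (1995), 275--312.

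\bibitem{St3} K.-T.~Sturm, \emph{Analysis on local Dirichlet spaces III. The parabolic Harnack inequality}, J. Math. Pures Appl. \textbf{75} (1996), 273--297.

\end{thebibliography}

\end{document}
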